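# A short proof of expansion in perfect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Salehi Golsefidy and Varjú on expansion modulo square-free integers. The main new step is an elementary covering argument that passes from one prime to any number of primes. It replaces the square-free product theorem. An invariant-mean argument replaces the ping-pong construction, and the unipotent radical only has to be treated modulo a single prime.

## 1. Introduction

Write $\pi_q$ for reduction modulo $q$. A family of finite graphs is a *family of expanders* if there is $h>0$ such that every set $X$ of at most half the vertices of one of the graphs has at least $h|X|$ boundary edges.

**Theorem 1** (Salehi Golsefidy–Varjú [SGV]). *Let $\Gamma\le \mathrm{GL}_d(\mathbb Z[1/q_0])$ be generated by a finite set $S=S^{-1}$. The Cayley graphs $\mathrm{Cay}(\pi_q(\Gamma),\pi_q(S))$, for $q$ square-free and coprime to $q_0$, form a family of expanders if and only if the identity component of the Zariski closure of $\Gamma$ is perfect.*

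### Previous work

For $\mathrm{SL}_2$, the prime case is due to Bourgain and Gamburd [BG1], and the square-free case to Bourgain, Gamburd and Sarnak [BGS]. Varjú [Va] proved a product theorem for direct products of quasi-simple groups satisfying six axioms, one of which is a stratification of their subgroups. The proof in [SGV] takes that theorem as an input and extends it to groups with a unipotent radical. It proves escape from subgroups by playing ping-pong simultaneously in several projective representations and in algebraic families of affine representations.

Parts of Theorem 1 now have other proofs. Breuillard [Br] gives a streamlined treatment of prime moduli for semisimple groups. Becker and Breuillard [BB] prove uniform escape estimates using the height gap theorem. Sabatini [Sa], building on [LV] and [GS], reduces expansion in a quasirandom group to expansion in its simple quotients. This handles the radical modulo a prime. It does not handle moduli with unboundedly many prime factors, for which the groups are not uniformly quasirandom. For the full theorem I know of no proof simpler than the original.

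### What is new

The theorem is not new; the contribution is the proof. It differs from [SGV] in three ways.

1. **Many primes (§5).** Suppose a set carries a non-negligible part of the random walk. A short maximality argument shows that a bounded power of the set surjects modulo a divisor of $q$ of size at least $q^\kappa$. Boundedly many such divisors are then glued by a homomorphism test. This replaces Varjú's product theorem, its axioms, and the use of Farah's stability theorem.
2. **Escape (§3).** We only need escape from products of subgroups, so we never analyse general subgroups modulo $q$. One lemma, valid in every representation, replaces both the construction of special representations and the ping-pong.
3. **The radical (§4).** It is handled by one induction along a chief series, modulo one prime.

Borrowed ideas are credited where they are used. Unlike [SGV], we do not address effectivity of the constants, which is not part of Theorem 1.

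### Quoted results

Besides textbook facts on algebraic groups and characters, we use the following. The first three are also inputs to [SGV]. For $H\le \mathrm{GL}_d(\mathbb F_p)$, let $H^+$ be the subgroup generated by the elements of order $p$. From now on, *symmetric* means closed under inversion and containing $1$.

**(Q1) Nori** [No, Theorems A, B and 5.1].

* (a) Let $p$ be large in terms of $d$, and let $H\le\mathrm{GL}_d(\mathbb F_p)$. Let $\mathfrak h\subset M_d(\mathbb F_p)$ be the Lie algebra generated by the logarithms of the elements of order $p$ in $H$. Then $H^+$ is generated by the elements $\exp X$ with $X\in\mathfrak h$ nilpotent.
* (b) Let $\mathbf G\subset\mathrm{GL}_d$ be a connected perfect $\mathbb Q$-group, and let $\Gamma\le\mathbf G(\mathbb Q)$ be finitely generated and Zariski dense. Then $\mathbf G(\mathbb F_p)^+\le\pi_p(\Gamma)\le\mathbf G(\mathbb F_p)$ for all large $p$.

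**(Q2) The product theorem** [BGT, PS]. If a symmetric set $A$ generates a finite simple group $T$ of Lie type, then $A^3=T$ or $|A^3|\ge|A|^{1+\epsilon}$. Here $\epsilon>0$ depends only on the rank.

**(Q3) The weighted Balog–Szemerédi–Gowers lemma** [Ta, §1.4]. There is an absolute constant $R$ with the following property. Let $K\ge2$, and let $\nu$ be an inversion-invariant probability measure on a finite group with $\|\nu*\nu\|_2\ge\|\nu\|_2/K$. Then there are a symmetric set $A$ and an element $x$ such that $A^2$ is covered by $K^R$ left translates of $A$, and
$$|A|\le K^R\|\nu\|_2^{-2},\qquad \nu(xA)\ge K^{-R}.$$

**(Q4) The theorems of Jordan and Tits.** A subgroup of $\mathrm{GL}_n(\mathbb F_p)$ of order prime to $p$ has a normal abelian subgroup of index bounded in terms of $n$ (see [No, Theorem C]). An amenable linear group in characteristic zero is virtually solvable [Ti].

## 2. Reductions

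We prove sufficiency first. Necessity is proved at the end of §6.

Say that $\Gamma$ *has a gap* if there is $K$ such that
$$\|v-v^\Gamma\|\le K\max_{\gamma\in S}\|\gamma v-v\|$$
for every $q$ as in Theorem 1 and every vector $v$ in a unitary representation of $\pi_q(\Gamma)$. Here $v^\Gamma$ is the projection of $v$ to the invariant vectors. Taking $v=1_X$ in the regular representation shows that a gap implies expansion.

If a finite-index subgroup $\Gamma_1$ has a gap for some finite generating set, then so does $\Gamma$. Indeed, suppose $S$ moves $v$ by at most $\theta$. Then the generators of $\Gamma_1$ move $v$ by $O(\theta)$, and by the gap so does every element of $\Gamma_1$. Using finitely many coset representatives, so does every element of $\Gamma$. Now average over $\pi_q(\Gamma)$.

We may therefore pass to finite-index subgroups. So we assume that the Zariski closure $\mathbf G$ of $\Gamma$ is connected, perfect and nontrivial, and that $1\in S$.

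A prime is *large* if it is at least $p_0$. We increase $p_0$ finitely many times, which does not affect constants already chosen. "Bounded" means bounded independently of the modulus. An integer is *admissible* if it is a product of distinct large primes. Put
$$D=d^2,\qquad G_p=\mathbf G(\mathbb F_p)^+,\qquad G_r=\prod_{p\mid r}G_p\quad(r\text{ admissible}).$$
Then $|G_r|\le r^D$. For $s\mid r$ and $x\in G_r$, write $x_s=\pi_s(x)$.

We recall the standard structure of $G_p$ for large $p$. It comes from reducing a Levi decomposition $\mathbf G=\mathbf L\ltimes\mathbf U$, in which $\mathbf L$ is semisimple.

* The index of $G_p$ in $\mathbf G(\mathbb F_p)$ is bounded, and $G_p=L_p\ltimes U_p$ with $U_p$ a $p$-group.
* The group $L_p$ has bounded centre and is a central product of at most $d$ quasi-simple groups of Lie type of rank at most $d$. Each of these contains a nontrivial image of $\mathrm{SL}_2(\mathbb F_p)$.
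* Write $L_p/Z(L_p)=\prod_iT_i$ with $T_i$ simple. The quotient map $\sigma_i:G_p\to T_i$ is the conjugation action on a subquotient of $M_d(\mathbb F_p)$, namely a simple ideal of $\mathrm{Lie}(\mathbf G)/\mathrm{Lie}(\mathbf U)$ over $\mathbb F_p$. In particular $T_i$ embeds in $\mathrm{GL}_D(\mathbb F_p)$.

**Lemma 2.** *After replacing $\Gamma$ by a finite-index subgroup, the following hold for large $p$.*

* *(a) $\pi_p(\Gamma)=G_p$, and $G_p$ is perfect. Hence its simple quotients are the $T_i$, and every proper normal subgroup lies in some $\ker\sigma_i$.*
* *(b) Proper subgroups of $G_p$ have index at least $p$. Hence nontrivial conjugacy classes of $T_i$ have at least $p$ elements.*
* *(c) Nontrivial representations of $G_p$ in characteristic other than $p$ have dimension at least $\sqrt p$. Hence every homomorphism from $G_p$ to a simple quotient of $G_{p'}$ is trivial, for large $p'\ne p$.*
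* *(d) Let $q$ be square-free and coprime to $q_0$, and let $r$ be the product of its large prime factors. Then $\pi_q(\Gamma)=\pi_{q/r}(\Gamma)\times G_r$.*

*Proof.* (a) Let $B$ bound the indices $[\mathbf G(\mathbb F_p):G_p]$. Replace $\Gamma$ by the intersection of its finitely many subgroups of index at most $B$. Then $\pi_p(\Gamma)=G_p$ by (Q1b).

The group $[\Gamma,\Gamma]$ is Zariski dense in $\mathbf G$. Choose a finitely generated subgroup $\Gamma'\le[\Gamma,\Gamma]$ whose closure has maximal dimension. The identity component $\mathbf N$ of this closure does not change when finitely many elements of $[\Gamma,\Gamma]$ are added to $\Gamma'$. So $\mathbf N$ is normal in $\mathbf G$, and $[\Gamma,\Gamma]$ has locally finite image in $(\mathbf G/\mathbf N)(\mathbb Q)$. Finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ have bounded order, so this image is finite and $\mathbf N=\mathbf G$. Now (Q1b) gives $G_p\le\pi_p(\Gamma')\le[G_p,G_p]$.

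(b) Some element of order $p$ acts nontrivially on the cosets.

(c) This is Frobenius's argument. Let $u_i$ be the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in the $i$-th quasi-simple factor. Then $\sigma_i(u_i)\neq1$, so the $u_i$ normally generate $G_p$ by (a). In a nontrivial representation, some $u_i$ therefore has a primitive $p$-th root of unity as an eigenvalue. Since $u_i$ is conjugate to $u_i^{a^2}$ for all $a\in\mathbb F_p^\times$, it has at least $(p-1)/2\ge\sqrt p$ distinct eigenvalues.

(d) By (c), Goursat's lemma and induction, $\pi_r(\Gamma)=G_r$. Let $\Gamma_0\le\Gamma$ be the kernel of reduction modulo all primes $p<p_0$ not dividing $q_0$. Then $\pi_q(\Gamma_0)$ has index at most $[\Gamma:\Gamma_0]$ in $1\times G_r$. By (b), it contains every factor $G_p$ with $p>[\Gamma:\Gamma_0]$. Increasing $p_0$ beyond this index gives (d), which persists under further increases. ∎

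Let $\mu$ be the uniform measure on a finite symmetric generating set $S$ of this group $\Gamma$.

## 3. Escape from products of cosets

A *proper coset* is a left coset of a proper subgroup of $G_p$. Call a probability measure $\nu$ on $G_r$ *$c$-spread* if
$$\nu\{x: x_p\in g_pH_p\text{ for all }p\mid t\}\le t^{-c}$$
for every $t\mid r$ and every choice of proper cosets $g_pH_p$. Left translates and projections of $c$-spread measures are $c$-spread.

**Proposition 3.** *There is $c\in(0,1]$ such that $\pi_r(\mu^{*l})$ is $c$-spread for all admissible $r$ and all $l\ge\log r$.*

We need two lemmas. The first follows an idea of Dani [Da].

**Lemma 4.** *Let $W$ be a finite-dimensional algebraic representation of $\mathbf G$ over $\mathbb Q$. Let $X$ be the set of rational lines in $W$ not fixed by $\Gamma$. Then $\mu$ acts on $\ell^2(X)$ with norm less than $1$.*

*Proof.* Suppose not. Since $S$ is symmetric and contains $1$, there are almost invariant unit vectors $f_n\in\ell^2(X)$. A weak-\* limit point of the $|f_n|^2$ is a $\Gamma$-invariant mean $m$, that is, a finitely additive probability measure on all subsets of $\mathbb P(W)$. It satisfies $m(X)=1$.

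Choose a subspace $E$ of least dimension $e$ with $m(\mathbb P(E))>0$. Distinct translates of $\mathbb P(E)$ have equal mass and null intersections, so there are finitely many of them. As $\mathbf G$ is connected, $E$ is $\mathbf G$-invariant. Restrict $m$ to $\mathbb P(E)$ and normalise it. Every proper subspace of $E$ is null.

Iterated integration against $m$ gives an invariant mean on $\mathbb P(E)^{e+1}$. It is carried by the projective frames, because each successive point only has to avoid finitely many proper subspaces. Since $\mathrm{PGL}(E)$ acts freely on frames, the image of $\Gamma$ in $\mathrm{PGL}(E)$ is amenable. By (Q4) it is virtually solvable.

The image of the connected perfect group $\mathbf G$ in $\mathrm{PGL}(E)$ is therefore solvable, hence trivial. So $\Gamma$ fixes every line of $E$, which contradicts $m(X)=1$. ∎

**Lemma 5.** *There is $M$ such that, for large $p$ and every proper subgroup $H<G_p$, some polynomial of degree at most $M$ in the matrix entries vanishes on $H$ but not on all of $G_p$.*

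*Proof.* Since $G_p$ is perfect, it lies in $\mathrm{SL}_d$. So on $G_p$ the entries of $gXg^{-1}$, for fixed $X$, and the entries of $\sigma_i(g)$ are polynomials of degree at most $d$ in $g$.

Let $\mathfrak h$ be as in (Q1a). It is normalised by $H$. If it is not normalised by $G_p$, take $g\mapsto\ell(gXg^{-1})$ for a suitable $X\in\mathfrak h$ and a suitable linear form $\ell$ vanishing on $\mathfrak h$.

Otherwise $H^+$ is normal in $G_p$ by (Q1a), so it lies in some $\ker\sigma_i$. As $p>d$, every nontrivial $p$-element has order $p$, so $\sigma_i(H)$ has order prime to $p$. By Jordan's theorem there is $e=e(d)\geq 1$ such that
$$F(x,y)=\sigma_i(x^ey^e)-\sigma_i(y^ex^e)$$
vanishes on $H\times H$. It does not vanish on $G_p\times G_p$: for $p>e$ the $e$-th powers include all elements of order $p$, and $T_i$ is not abelian.

If $F(h,\cdot)$ is nonzero on $G_p$ for some $h\in H$, take a nonzero entry of it. If not, take a nonzero entry of $F(\cdot,g)$ for a suitable $g\in G_p$. ∎

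*Proof of Proposition 3.* We lift to characteristic zero, following [BG2] and the determinant argument of [SGV]. It suffices to treat $t=r>1$. Given proper subgroups $H_p$, put
$$\Delta=\{\gamma\in\Gamma:\pi_p(\gamma)\in H_p\text{ for all }p\mid r\}.$$
We must bound $\max_\gamma\mu^{*l}(\gamma\Delta)$, which is non-increasing in $l$. So we may replace $l$ by $m=\lfloor\epsilon\log r\rfloor$, where $\epsilon>0$ is a small constant. For $p_0$ large we have $m\ge\frac\epsilon2\log r$. Put $\Omega=S^{2m}\cap\Delta$ and $\Lambda=\langle\Omega\rangle$.

Let $\tau(g)=(1\oplus g)^{\otimes M}$. Every polynomial of degree at most $M$ in $g$ is a linear function of $\tau(g)$. Let $V$ and $V_\Lambda$ be the $\mathbb Q$-spans of $\tau(\Gamma)$ and $\tau(\Lambda)$, and let $n=\dim V$. We claim that $V_\Lambda\ne V$.

Suppose that $V_\Lambda=V$. The spans of $\tau(\Omega^j)$ increase strictly until they stabilise. Hence there are $\gamma_1,\dots,\gamma_n\in\Omega^n\subset S^{2mn}$ with $\tau(\gamma_1),\dots,\tau(\gamma_n)$ linearly independent. After clearing powers of $q_0$, some $n\times n$ minor of these vectors is a nonzero integer of size $e^{O(m)}$. This is less than $r$ if $\epsilon$ is small, so some prime $p\mid r$ does not divide it.

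Thus $\tau(H_p)$ spans a space of dimension at least $n$ over $\mathbb F_p$. The span of $\tau(G_p)$ has dimension at most $n$, since rank cannot increase under reduction. So the two spans agree, contradicting Lemma 5. This proves the claim.

Let $\mathbf G$ act on $V$ by left multiplication through $\tau$. The proper subspace $V_\Lambda$ contains the identity, so it is preserved by $\Lambda$ but not by $\Gamma$. It defines a line $\xi$ in the exterior algebra $W=\bigwedge V$ that is fixed by $\Lambda$ but not by $\Gamma$. The representation $W$ does not depend on $r$ or on the $H_p$. Let $\lambda<1$ be the norm given by Lemma 4.

The set $S^m\cap\gamma\Delta$ lies in a single coset $\gamma'\Lambda$. Hence
$$\mu^{*m}(\gamma\Delta)\le\mu^{*m}\{g:g\xi=\gamma'\xi\}=\langle\mu^{*m}\delta_\xi,\delta_{\gamma'\xi}\rangle\le\lambda^m\le r^{-c}$$
for a suitable $c>0$. ∎

We fix this $c$, and say *spread* for $c$-spread.

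## 4. One prime

We first record the method of Bourgain and Gamburd [BG1], which uses the multiplicity argument of Sarnak and Xue [SX].

**Lemma 6.** *Given $\alpha,\eta>0$ and $k\ge1$, there is $\delta>0$ such that the following holds for every sufficiently large finite group $G$. Let $\nu$ be a probability measure on $G$. Suppose that $|A^k|\ge|G|^{1-\alpha/2}$ whenever $A$ is symmetric and $\nu(gA)\ge|G|^{-\eta}$ for some $g$. Then $\|\rho(\nu)\|\le|G|^{-\delta}$ for every irreducible unitary representation $\rho$ of dimension at least $|G|^\alpha$.*

*Proof.* Put $\check\nu(g)=\nu(g^{-1})$, $\nu_0=\check\nu*\nu$ and $\nu_{j+1}=\nu_j*\nu_j$. Let $K=|G|^\beta$, where $\beta=\min(\eta,\alpha/4)/(Rk)$. Since $|G|^{-1/2}\le\|\nu_j\|_2\le1$, some $j\le1/\beta$ satisfies $\|\nu_{j+1}\|_2\ge\|\nu_j\|_2/K$.

Apply (Q3) to $\nu_j$ to get a set $A$. As $\nu_j$ is an average of left translates of $\nu$, we have $\nu(gA)\ge K^{-R}\ge|G|^{-\eta}$ for some $g$. Therefore
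$$|G|^{1-\alpha/2}\le|A^k|\le K^{R(k-1)}|A|\le|G|^{\alpha/4}\|\nu_j\|_2^{-2}.$$
Plancherel's formula now gives
$$\|\rho(\nu)\|^{2^{j+2}}=\|\rho(\nu_j)\|^2\le\frac{|G|\,\|\nu_j\|_2^2}{\dim\rho}\le|G|^{-\alpha/4}.\qquad∎$$

The next lemma is the only place where the radical needs any work. Related statements appear in [PS] and [SGV], and the commutator argument in its last case is also used in [Sa].

**Lemma 7.** *For every $b>0$ there is $k$ such that the following holds for large $p$. If a symmetric set $X$ generates $G_p$ and $|\sigma_i(X)|\ge p^b$ for all $i$, then $X^k=G_p$.*

*Proof.* By (Q2), a bounded power of $X$ maps onto every $T_i$. Take a chief series of $G_p$ passing through $Z(L_p)U_p$ and $U_p$. Its length is bounded, so it suffices to descend one step.

Let $\bar G$ be the quotient of $G_p$ by a term of the series, and let $N\lhd\bar G$ be the chief factor just above that term. Let $Y\subset\bar G$ be the image of a bounded power of $X$ that maps onto every $T_i$, and suppose that $YN=\bar G$. We show that a bounded power of $Y$ contains $N$.

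There is $z\ne1$ in $Y^3\cap N$. Indeed, for $y_1,y_2\in Y$ choose $y\in Y$ with $y_1y_2y^{-1}\in N$. If this element were always trivial, then $Y$ would be a subgroup. Then $Y=\bar G$, which contains $N$.

*Case 1: $N$ is not abelian.* Then $N$ is a direct factor $T_i$ of $\bar G$, and $Y$ projects onto it. So $Y^5$ contains the conjugacy class of $z$ and its inverse. This class generates $N$ and has at least $p$ elements. Apply (Q2).

*Case 2: $N$ is abelian and not central.* Then $N$ is a section of $U_p$, and is an irreducible $\mathbb F_p\bar G$-module of dimension at most $D$. Write it additively. Every element of $\bar G$ acts on it as some element of $Y$ does.

The module has no nonzero fixed vector, so some $u\in\bar G$ of order $p$ moves $z$. As $u-1$ is nilpotent, there is $j<D$ such that $w=(u-1)^jz$ satisfies $(u-1)w\ne0$ and $(u-1)^2w=0$. Then
$$(u^n-1)w=n(u-1)w\qquad\text{for all }n.$$
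So a bounded power of $Y$ contains a line. By irreducibility, $N$ is a sum of at most $D$ conjugates of this line.

*Case 3: $N$ is central.* Then every commutator of $\bar G$ lies in $Y^4$. By Frobenius's formula, $g$ is a product of $n$ commutators if $\sum_\chi\chi(g)\chi(1)^{1-2n}\ne0$, where $\chi$ runs over the irreducible characters of $\bar G$. By Lemma 2(c), the nontrivial characters contribute at most $p^Dp^{1-n}$ in absolute value. Taking $n=D+2$ gives $Y^{4n}=\bar G$. ∎

Call $B\subset G_p$ *thin* if it is covered by at most $p^{c/2}$ proper cosets, and *thick* otherwise. A single point is thin. By Lemma 2(b), a thin set has density at most $p^{-1/2}$. If $\nu$ is spread and the sets $B_p$ are thin, a union bound gives
$$\nu\{x:x_p\in B_p\text{ for all }p\mid t\}\le t^{-c/2}.\tag{1}$$

**Lemma 8.** *There is $C$ such that, for large $p$, the product of any $C$ thick subsets of $G_p$ is $G_p$.*

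*Proof.* Let $B$ be thick. As long as some proper coset contains more than a fraction $p^{-c/4}$ of the remaining points, delete that coset from $B$. There can be at most $1+Dp^{c/4}\log p\le p^{c/2}$ deletions, so the process stops at a nonempty set. The uniform measure $\nu$ on this set gives mass at most $p^{-c/4}$ to every proper coset.

Let $A$ be symmetric with $\nu(gA)\ge p^{-c/8}$. Then $A$ cannot be covered by fewer than $p^{c/8}$ proper cosets. So $A$ generates $G_p$, and $|\sigma_i(A)|\ge p^{c/8}$ for all $i$. By Lemma 7, $A^k=G_p$ with $k$ bounded.

Apply Lemma 6 with $\alpha=1/(2D)$ and $\eta=c/(8D)$. By Lemma 2(c), it gives $\|\rho(\nu)\|\le|G_p|^{-\delta}$ for every nontrivial irreducible $\rho$. Take $C>1/\delta$. A convolution of $C$ such measures differs from the uniform measure by less than $1/|G_p|$ in $\ell^2$. Hence it has full support. ∎

We fix this $C$.

## 5. Many primes

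**Proposition 9.** *There is $\kappa>0$ such that for every $\epsilon>0$ there is $k$ with the following property. Let $r$ be admissible, let $\nu$ be a spread measure on $G_r$, and let $A$ be symmetric with $\nu(A)\ge r^{-\kappa\epsilon}$. Then $\pi_s(A^k)=G_s$ for some $s\mid r$ with $s\ge r^{1-\epsilon}$.*

We first find a divisor of size $r^\kappa$, and then glue such divisors together. Let $\omega(s)$ denote the number of prime factors of $s$.

### Finding one large divisor

The first lemma is a simple form of the regularisation used in [BGS] and [Va].

**Lemma 10.** *If $B\subset G_s$ has density $\beta>0$, then $\pi_{s'}(B^C)=G_{s'}$ for some $s'\mid s$ with $s/s'\le4^{\omega(s)}\beta^{-2}$.*

*Proof.* We induct on $\omega(s)$, the case $s=1$ being trivial. Write $s=pt$. Let $B_0=\pi_t(B)$, and let $B_1\subset B_0$ consist of the points whose fibre in $B$ is a thick subset of $G_p$. Their densities in $G_t$ satisfy $\beta\le\beta_1+p^{-1/2}\beta_0$.

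If $\beta_1\ge\beta/2$, apply the induction hypothesis to $B_1$ to get $t'\mid t$. Then $s'=pt'$ works, by Lemma 8 applied to the fibres. Otherwise $\beta_0\ge p^{1/2}\beta/2$. Apply the induction hypothesis to $B_0$ to get $t'$, and take $s'=t'$. ∎

The next lemma is the key step. Put $\kappa=c/(4C(D+3))$, and increase $p_0$ so that $p_0^\kappa\ge16$.

**Lemma 11.** *If $\nu$ is spread on $G_r$ and $\nu(A)\ge r^{-\kappa}$, then $\pi_s(A^{C^2})=G_s$ for some $s\mid r$ with $s\ge r^\kappa$.*

*Proof.* Assume $r>1$. For $s\mid r$ and $y\in G_s$, write $A_y=\{x\in A:x_s=y\}$.

*Step 1: remove light fibres.* As long as some fibre $A_y$ with $s>1$ is nonempty and has mass less than $r^{-\kappa}s^{-D-2}$, delete it from $A$. Each pair $(s,y)$ is used at most once, so the total mass deleted is at most
$$r^{-\kappa}\sum_{s\ge2}s^{-2}<\tfrac23r^{-\kappa}.$$
Since $r^\kappa\ge3$, the remaining set, still called $A$, is nonempty and satisfies
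$$\nu(A_y)\ge r^{-2\kappa}s^{-D-2}\qquad\text{for all }s\mid r\text{ and }y\in\pi_s(A).$$
Let $t(y)$ be the product of the primes $p\mid r$ for which $\pi_p(A_y)$ is thin. Comparing with (1), we get
$$t(y)^{c/2}\le r^{2\kappa}s^{D+2}.\tag{2}$$

*Step 2: every $g\in G_r$ agrees with an element of $A^C$ modulo a large divisor.* Given $g$, choose the largest $s\mid r$ with $g_s\in\pi_s(A^C)$. Write $g_s=y_1\cdots y_C$ with $y_j\in\pi_s(A)$.

Every prime $p\mid r$ divides some $t(y_j)$. If $p\mid s$, this holds because points are thin. If $p\nmid s$ and all the sets $\pi_p(A_{y_j})$ were thick, Lemma 8 would give an element of $A_{y_1}\cdots A_{y_C}$ agreeing with $g$ modulo $sp$. This would contradict the choice of $s$.

Hence $r\le t(y_1)\cdots t(y_C)$, and (2) gives
$$r^{2\kappa(D+3)}=r^{c/(2C)}\le r^{2\kappa}s^{D+2}.$$
That is, $s\ge r^{2\kappa}$.

*Step 3: fix the divisor.* There are $2^{\omega(r)}$ divisors of $r$, so one divisor $s\ge r^{2\kappa}$ serves at least a fraction $2^{-\omega(r)}$ of all $g$. Then $\pi_s(A^C)$ has density at least $2^{-\omega(r)}$ in $G_s$. Lemma 10 gives $s'\mid s$ with $\pi_{s'}(A^{C^2})=G_{s'}$ and $s/s'\le16^{\omega(r)}\le r^\kappa$. ∎

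### Gluing two divisors

We use the homomorphism test of Blum, Luby and Rubinfeld, with Coppersmith's proof (see [BCLR]). Approximate homomorphisms are used for related purposes in [SGV], and to glue moduli in [TZ].

**Lemma 12.** *Let $G$ and $T$ be finite groups with no nontrivial homomorphism $G\to T$. For any map $\varphi:G\to T$ and independent uniform $x,y\in G$,*
$$\Pr[\varphi(x)\ne1]\le6\Pr[\varphi(xy)\ne\varphi(x)\varphi(y)].$$

*Proof.* Let $\theta$ be the probability on the right. We may assume $\theta<1/6$. Fix $g\in G$. With probability at least $1-2\theta$ we have both
$$\varphi(gx)=\varphi(gy)\varphi(y^{-1}x)\quad\text{and}\quad\varphi(x)=\varphi(y)\varphi(y^{-1}x),$$
and then $\varphi(gx)\varphi(x)^{-1}=\varphi(gy)\varphi(y)^{-1}$. So $\varphi(gx)\varphi(x)^{-1}$ takes one value $f(g)$ with probability at least $1-2\theta>2/3$.

For any $g,h$, some $x$ therefore satisfies
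$$f(gh)=\varphi(ghx)\varphi(x)^{-1},\quad f(g)=\varphi(ghx)\varphi(hx)^{-1},\quad f(h)=\varphi(hx)\varphi(x)^{-1}.$$
So $f$ is a homomorphism, and hence is trivial. Thus $\varphi(y)=\varphi(xy)=\varphi(x)\varphi(y)$ with probability at least $1-3\theta$. ∎

**Lemma 13.** *There is $C'$ with the following property. Let $s,t$ be coprime and admissible, and let $A\subset G_s\times G_t$ be symmetric and project onto both factors. Then $\pi_{st'}(A^{C'})=G_{st'}$ for some $t'\mid t$ with $t'\ge\sqrt t$.*

*Proof.* Fix a section $\psi_0:G_s\to A$ of the projection. Choose $a\in A$ at random so that $a_t$ is uniform, and put
$$\psi(x)=a\,\psi_0(a_s^{-1}x).$$
This is a random section $G_s\to A^2$. Let $x,y\in G_s$ be uniform, with $a,x,y$ independent. Then $a_s^{-1}x$ is independent of $a$, so $\psi(x)_t$ is uniform in $G_t$. The random element
$$z=\psi(x)\psi(y)\psi(xy)^{-1}\in A^6$$
has $z_s=1$.

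Let $\sigma:G_s\times G_t\to T$ be the map onto one of the simple quotients $T_i$ of some $G_p$ with $p\mid t$. By Lemma 2(c), we can apply Lemma 12 to $\sigma\circ\psi$ for each value of $a$. Averaging over $a$ gives
$$\Pr[\sigma(z)\ne1]\ge\tfrac16\left(1-|T|^{-1}\right)\ge\tfrac17.$$

Take independent copies $z_1,\dots,z_m$ of $z$, where $m=m(d)$ satisfies $d(6/7)^m\le1/2$. Call $p\mid t$ *good* if in each simple quotient of $G_p$ some $z_j$ is nontrivial. Each $p$ is good with probability at least $1/2$. So the product $t'$ of the good primes satisfies $\mathbb E\log t'\ge\frac12\log t$. Fix $z_1,\dots,z_m$ with $t'\ge\sqrt t$.

Consider
$$X=\Big\{\prod_{j=1}^m(a_jz_ja_j^{-1})(b_jz_j^{-1}b_j^{-1}):a_j,b_j\in A\Big\}\subset A^{16m}.$$
Since $A$ projects onto $G_t$, this is a product set $\{1\}\times\prod_{p\mid t}X_p$. Here $X_p$ is the product of the conjugacy classes of the $(z_j)_p$ and their inverses, so it is symmetric and conjugation invariant.

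For good $p$, the image of $X_p$ in every simple quotient has at least $p$ elements, by Lemma 2(b). So $X_p$ generates $G_p$, by Lemma 2(a). Lemma 7 gives $X_p^k=G_p$ with $k$ bounded. Hence $\pi_{st'}(X^k)=\{1\}\times G_{t'}$, and $AX^k$ projects onto $G_{st'}$. ∎

*Proof of Proposition 9.* Start with $s=1$. Suppose that a bounded power of $A$ projects onto $G_s$, and that $r/s>r^\epsilon$. The set $\pi_{r/s}(A)$ has mass at least $r^{-\kappa\epsilon}\ge(r/s)^{-\kappa}$ for the spread measure $\pi_{r/s}(\nu)$. Lemma 11 gives $t\mid r/s$ with $t\ge r^{\kappa\epsilon}$ and $\pi_t(A^{C^2})=G_t$.

By Lemma 13, a larger bounded power of $A$ projects onto $G_{st'}$, where $t'\ge r^{\kappa\epsilon/2}$. Replace $s$ by $st'$ and repeat. The process stops after at most $2/(\kappa\epsilon)$ steps. ∎

## 6. Proof of Theorem 1

### Sufficiency

The threshold $p_0$ is now fixed. We show that $\|\rho(\mu)\|$ is bounded away from $1$ as $\rho$ ranges over the nontrivial irreducible unitary representations of all the groups $\pi_q(\Gamma)$. This gives a gap.

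View $\rho$ as a representation of $\Gamma$, and take $q$ minimal such that $\rho$ factors through $G=\pi_q(\Gamma)$. By Lemma 2(d), $G=F\times G_r$, where $q/r$ and $|F|$ are bounded. So $\rho$ is a tensor product of irreducible representations of $F$ and of the $G_p$. By minimality of $q$, those of the $G_p$ are nontrivial. Hence $\dim\rho\ge\sqrt r$.

Only finitely many $\rho$ have $r$ below a given bound. Each of them has $\|\rho(\mu)\|<1$, because $S$ generates $\Gamma$ and contains $1$. So we may assume that $r$ is as large as we like. Then $r\le|G|\le r^{D+1}$, and $\dim\rho\ge|G|^\alpha$ with $\alpha=1/(2D+2)$. Put
$$\epsilon=\frac{\alpha}{4D},\qquad\eta=\frac{\kappa\epsilon}{D+1},\qquad l=\lceil\log r\rceil,\qquad\nu=\pi_q(\mu^{*l}).$$

Let $A\subset G$ be symmetric with $\nu(gA)\ge|G|^{-\eta}$. Then $\pi_r(A)$ has mass at least $r^{-\kappa\epsilon}$ for a left translate of $\pi_r(\nu)$. This measure is spread by Proposition 3. Proposition 9 gives a bounded $k$ and a divisor $s\ge r^{1-\epsilon}$ of $r$ with
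$$|A^k|\ge|G_s|\ge\frac{|G|}{|F|\,r^{D\epsilon}}\ge|G|^{1-\alpha/2}.$$

So Lemma 6 applies. Since $\rho(\mu)$ is self-adjoint,
$$\|\rho(\mu)\|^l=\|\rho(\nu)\|\le r^{-\delta}.$$
As $l\le2\log r$, we get $\|\rho(\mu)\|\le e^{-\delta/2}$. ∎

### Necessity

Return to the original $\Gamma$, with Zariski closure $\mathbf G$, and suppose that $\mathbf G^\circ$ is not perfect. Adding $1$ to $S$ does not change edge boundaries, so assume $1\in S$.

Choose a $\mathbb Q$-representation $\phi$ of $\mathbf G$ with kernel $[\mathbf G^\circ,\mathbf G^\circ]$. Then $\phi(\Gamma)$ is infinite and virtually abelian, so $|\phi(S^n)|$ grows at most polynomially in $n$. The entries of $\phi(g)$ are polynomials over $\mathbb Q$ in the entries of $g$ and $1/\det g$. So for large $p$, the group $Q_p=\pi_p(\phi(\Gamma))$ is a quotient of $\pi_p(\Gamma)$. Since $\phi(\Gamma)$ is infinite, $|Q_p|\to\infty$.

Suppose the graphs are expanders with constant $h$. Then $|SX|\ge(1+h/|S|)|X|$ for every $X\subset\pi_p(\Gamma)$ of density at most $1/2$. Given $n$, choose a large $p$ with $|Q_p|\ge2|\phi(S^n)|$. Apply the inequality to the preimages of the balls of radius $0,\dots,n-1$ in $Q_p$. This gives $|\phi(S^n)|\ge(1+h/|S|)^n$ for every $n$, a contradiction. ∎

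## References

[BB] O. Becker, E. Breuillard, *Uniform spectral gaps, non-abelian Littlewood–Offord and anti-concentration for random walks*, arXiv:2512.15364.

[BCLR] M. Ben-Or, D. Coppersmith, M. Luby, R. Rubinfeld, *Non-abelian homomorphism testing, and distributions close to their self-convolutions*, Random Structures Algorithms 32 (2008).

[BG1] J. Bourgain, A. Gamburd, *Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$*, Ann. of Math. 167 (2008).

[BG2] J. Bourgain, A. Gamburd, *Expansion and random walks in $\mathrm{SL}_d(\mathbb Z/p^n\mathbb Z)$: II*, J. Eur. Math. Soc. 11 (2009).

[BGS] J. Bourgain, A. Gamburd, P. Sarnak, *Affine linear sieve, expanders, and sum-product*, Invent. Math. 179 (2010).

[BGT] E. Breuillard, B. Green, T. Tao, *Approximate subgroups of linear groups*, Geom. Funct. Anal. 21 (2011).

[Br] E. Breuillard, *Approximate subgroups and super-strong approximation*, in Groups St Andrews 2013; arXiv:1407.3158.

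[Da] S. G. Dani, *A note on invariant finitely additive measures*, Proc. Amer. Math. Soc. 93 (1985).

[GS] A. Salehi Golsefidy, S. Srinivas, *Random walks on group extensions*, Trans. Amer. Math. Soc. (2025).

[LV] E. Lindenstrauss, P. P. Varjú, *Spectral gap in the group of affine transformations over prime fields*, arXiv:1409.3564.

[No] M. V. Nori, *On subgroups of $\mathrm{GL}_n(\mathbb F_p)$*, Invent. Math. 88 (1987).

[PS] L. Pyber, E. Szabó, *Growth in finite simple groups of Lie type*, J. Amer. Math. Soc. 29 (2016).

[Sa] L. Sabatini, *Cayley graphs of quasirandom groups*, arXiv:2606.03801.

[SGV] A. Salehi Golsefidy, P. P. Varjú, *Expansion in perfect groups*, Geom. Funct. Anal. 22 (2012); arXiv:1108.4900.

[SX] P. Sarnak, X. Xue, *Bounds for multiplicities of automorphic representations*, Duke Math. J. 64 (1991).

[Ta] T. Tao, *Expansion in Finite Simple Groups of Lie Type*, Grad. Stud. Math. 164, Amer. Math. Soc., 2015.

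[Ti] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).

[TZ] J. Tang, X. Zhang, *Super approximation for $\mathrm{SL}_2\times\mathrm{SL}_2$ and $\mathrm{ASL}_2$*, arXiv:2308.09982.

[Va] P. P. Varjú, *Expansion in $\mathrm{SL}_d(\mathcal O_K/I)$, $I$ square-free*, J. Eur. Math. Soc. 14 (2012); arXiv:1001.3664.
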